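# Longest cycles in dense regular graphs and digraphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patel and Stroh gave a polynomial-time algorithm that decides whether an $n$-vertex $D$-regular graph with $D\ge\alpha n$ has a cycle missing at most $100\alpha^{-2}$ vertices. They asked whether Hamiltonicity itself can be decided in polynomial time. We show that it can. More generally, we find a longest cycle deterministically, in polynomial time, in every graph or digraph that has a $D$-regular spanning subgraph with $D\ge n/(\log n)^{1/4}$. The problem is fixed-parameter tractable in $n/D$, and Hamiltonicity has a polynomial kernel for this parameter.

## 1. Introduction

Paths and cycles in digraphs are directed, and a digraph is *$D$-regular* if all in-degrees and out-degrees equal $D$. Input digraphs have no loops or parallel arcs. We regard a graph as a digraph by replacing each edge with two opposite arcs. This preserves regularity, paths, and cycles of length at least three, so our results for digraphs also hold for graphs.

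### Previous results

Fix $\alpha>0$ and consider $n$-vertex $D$-regular graphs with $D\ge\alpha n$. Patel and Stroh [19] decide in polynomial time whether there is a cycle on at least $n-100\alpha^{-2}$ vertices, and they find such a cycle by a randomised algorithm. They ask whether the error term can be removed. They also suggest that the length of a longest cycle can be approximated within an additive constant. To my knowledge, theirs is the best previous result for this class.

Exact answers were known under additional hypotheses. A regular graph is Hamiltonian if it is 2-connected with $D\ge n/3$ [10], if it is large and 3-connected with $D\ge n/4$ [13], or if it is a sufficiently dense expander [2]. There are exact parameterised algorithms near Dirac's bounds [6, 11] and for undirected graphs of bounded independence number [5]. None of these covers general dense regular graphs, which can have both sparse cuts and linear-sized independent sets. For arbitrary dense graphs, a constant-factor approximation to the longest cycle is known [4].

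### New results

**Theorem 1.** *There are a constant $c>0$ and a deterministic algorithm with the following property. The input is an $n$-vertex digraph $G$ that has a $D$-regular spanning subdigraph, where $D\ge1$, together with a set $\Phi\subseteq V(G)$. Put $k=\lceil n/D\rceil+|\Phi|$. The algorithm finds a longest cycle and a longest path of $G-\Phi$ in time $2^{k^{O(1)}}n^{O(1)}$. If $k\le n^c$, the running time is $2^{O(k^4)}n^{O(1)}$.*

The main case is $\Phi=\emptyset$. The set $\Phi$ is needed only for part (b) below.

**Corollary 2.**

*(a) In $D$-regular graphs and digraphs with $D\ge n/(\log n)^{1/4}$, a longest cycle and a longest path can be found in deterministic polynomial time. In particular, Hamiltonicity can be decided in polynomial time.*

*(b) For digraphs whose in-degrees and out-degrees all lie in $[D,D+r]$, both problems can be solved in time $2^{k^{O(1)}}n^{O(1)}$, where $k=\lceil(r+1)n/D\rceil$.*

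Part (a) answers the question of Patel and Stroh. The next theorem shows that $n/D$ measures the difficulty of Hamiltonicity, up to a polynomial.

**Theorem 3.**

*(a) Given an $n$-vertex digraph $G$ with a $D$-regular spanning subdigraph, one can construct in polynomial time a cubic graph on $\lceil n/D\rceil^{O(1)}$ vertices that is Hamiltonian if and only if $G$ is.*

*(b) For every $\eta>0$, Hamiltonicity is NP-complete for $D$-regular graphs with $D\ge n^{1-\eta}$. A polynomial-time algorithm for $D\ge n/(\log n)^C$ would decide Hamiltonicity of $N$-vertex cubic graphs in time $2^{O(N^{1/C})}$.*

Part (b) is a routine gadget construction (compare [20] for fixed $D$), included for context.

### Method and credit

We partition the bipartite representation of the regular subdigraph into $O(k)$ expanding parts. We also find disjoint arcs that correct the imbalance of the parts exactly, with spare arcs of every type used (Section 3). We then relax the problem by allowing free moves within parts and along these types. An exchange argument shows that some optimal relaxed solution uses only $O(k^4)$ actual arcs, and that it can be turned into a cycle without losing a vertex (Section 4). Colour coding finds such a solution (Section 5).

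Decomposing dense regular graphs into expanders is due to Kühn, Lo, Osthus and Staden [12]. Using regularity and flows to balance the parts follows Gruslys and Letzter [8] and, for digraphs, Lo, Patel and Yıldız [17]. The choice of disjoint subwalks in Lemma 6 and the star-or-matching reduction in Section 6 adapt ideas from [19].

Besides linear programming and the $2^nn^{O(1)}$ dynamic programme for longest cycles [9], we use three standard deterministic tools.

* **Sparsest cut** [15]. In polynomial time one can find a cut of an $n$-vertex graph whose sparsity $e(S,\bar S)/(|S||\bar S|)$ is within a factor $O(\log n)$ of the minimum.
* **Flow rounding.** Given a flow with integer supplies and demands, one can round each arc value up or down in polynomial time, keeping all supplies and demands and not increasing a given linear cost.
* **Colour coding** [1]. In time $2^{O(s)}n^{O(1)}$ one can list $s$-colourings of an $n$-set such that every subset of size at most $s$ receives distinct colours in one of them.

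## 2. Hamilton cycles in expanders

The following lemma is a variant of the Hamiltonicity of robust outexpanders [14], which was made algorithmic in [3] and proved with polynomial bounds in [16]. We give a direct proof of the form we need. Here $e(X,Y)$ counts the arcs from $X$ to $Y$, and the two sets may overlap.

**Lemma 4.** *Let $\nu>0$ be sufficiently small. Let $H$ be a digraph, with loops allowed, on $N\ge\nu^{-20}$ vertices. Suppose that $e(X,Y)\ge\nu|X||Y|$ whenever $|X|+|Y|=N$. Then $H$ has a Hamilton cycle, and one can be found in polynomial time.*

*Proof.* We use the following consequence of convexity.

$(*)$ Among $t\ge2/\theta$ subsets of a ground set, each of density at least $\theta$, some two have an intersection of density at least $\theta^2/2$.

Indeed, the average density of an intersection is at least $t\theta(t\theta-1)/(t(t-1))\ge\theta^2/2$.

If Hall's condition failed, there would be nonempty sets $X,Y$ with $|X|+|Y|>N$ and $e(X,Y)=0$. Shrinking them would contradict the hypothesis. So we can find a permutation $\pi$ such that every $v\pi(v)$ is an arc. We improve $\pi$ until it has one cycle.

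Write $u\Rightarrow v$ if $u\pi(v)$ is an arc. Neighbourhoods below refer to $\Rightarrow$. For every set $U$ there are at least $\nu|U||\bar U|$ pairs $u\Rightarrow v$ with $u\in U$ and $v\notin U$. Since also $u\Rightarrow u$, all in-neighbourhoods and out-neighbourhoods have size at least $\nu N$.

Put $\kappa=\lceil\nu^{-10}\rceil$, $\ell=\lceil\nu^{-3}\rceil$ and $\gamma=\nu^4/2$. A cycle of $\pi$ is *short* if it has fewer than $\kappa$ vertices. Two vertices are *close* if $\pi^s$ maps one to the other for some $0\le s<\kappa$. Two sets are *far* if no vertex of one is close to a vertex of the other. A *1-cell* is a single vertex, and a *2-cell* is a pair of distinct close vertices. For cells, $c\Rightarrow c'$ means that $u\Rightarrow v$ for all $u\in c$ and $v\in c'$.

**Claim.** Let $r\in\{1,2\}$, and if $r=2$ assume that there is no short cycle. Let $A,A',F$ be vertex sets with $|A|,|A'|\ge\gamma N$ and $|F|\le3\ell$. We can find $r$-cells $c_1\Rightarrow\dots\Rightarrow c_s$, with $1\le s\le\ell$, that are far from each other and from $F$, with $c_1\subseteq A$ and $c_s\subseteq A'$.

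To prove this, we build sets $U_0=A,U_1,\dots$, fewer than $\ell$ in all. Each $U_j$ with $j\ge1$ is the common out-neighbourhood of a cell chosen inside an earlier $U_i$. Let $U$ be the union of the sets built so far.

Consider any subset of $U$ of size at least $\nu\gamma N/2$. At most $10\kappa\ell\le\nu\gamma N/4$ of its vertices are close to a vertex of $F$ or of a chosen cell. At least $\nu\gamma N/(4\ell)$ of the others lie in a single $U_i$. If $r=2$, these include $\lceil4/\nu\rceil$ pairwise close vertices, because the cycles split into at most $2N/\kappa$ intervals with at most $\kappa$ vertices each.

While $|\bar U|\ge\gamma N/2$, apply this observation to the vertices of $U$ that have at least $\nu|\bar U|/2$ out-neighbours in $\bar U$. There are at least $\nu|U|/2$ of them. Using $(*)$ if $r=2$, we obtain a new cell with at least $\nu^2|\bar U|/8$ common out-neighbours in $\bar U$. Hence $|\bar U|<\gamma N/2$ after $O(\nu^{-2}\log(1/\nu))<\ell-1$ steps. Now apply the observation to $U\cap A'$ to get a final cell, and trace back to $U_0$. This proves the claim.

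*Removing short cycles.* Let $u_0$ lie on a short cycle. Apply the claim with $r=1$, $A=N^+(u_0)$, $A'=N^-(u_0)$ and $F=\{u_0\}$. We get pairwise far vertices $u_0\Rightarrow u_1\Rightarrow\dots\Rightarrow u_s\Rightarrow u_0$ with $s\ge1$. Replace each arc $u_i\pi(u_i)$ by $u_i\pi(u_{i+1})$, with indices taken cyclically.

The deletions cut the affected cycles into paths. Each path either has at least $\kappa$ vertices or comes from an entire short cycle. A path of the second kind is then joined to a different path. So every new short cycle contains at least two old ones, and the number of short cycles drops.

*Merging long cycles.* Suppose there are at least two cycles and none is short. In each of two cycles, apply $(*)$ to the sets $N^+(u)\times N^-(u)$ for $\kappa$ consecutive vertices $u$. This gives a 2-cell in each cycle with at least $\gamma N$ common out-neighbours and at least $\gamma N$ common in-neighbours. Two applications of the claim extend these two cells to a cyclic sequence $c_0\Rightarrow c_1\Rightarrow\dots\Rightarrow c_0$ of pairwise far 2-cells.

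Take the cycles that meet these cells, and delete $u\pi(u)$ for each $u$ in a cell. For each $i$, add a new vertex $z_i$ with arcs from both vertices of $c_i$ and to both vertices of $\pi(c_{i+1})$. In-degrees still equal out-degrees. Write $c_i=\{u,u'\}$ with $u'=\pi^s(u)$ and $0<s<\kappa$. The old path from $\pi(u)$ to $u'$ survives and joins $z_{i-1}$ to $z_i$. So the digraph is connected.

Take an Euler circuit and skip the vertices $z_i$, which is possible because $c_i\Rightarrow c_{i+1}$. This merges all the affected cycles into one. ∎

## 3. A balanced partition with spare arcs

In Sections 3 and 4 we put $\lambda=\lfloor n^{1/1200}\rfloor$ and assume that $k\le\lambda$ and that $n$ exceeds a large absolute constant. In particular, $n\le\lambda D$. All implicit constants are absolute. Set
$$\delta=\lambda^{-5},\qquad \varepsilon=\lambda^{-16},\qquad h=\lambda^{-30}D,\qquad \nu=\lambda^{-55}.$$

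Find a $D$-regular spanning subdigraph of $G$ by a maximum flow computation. Let $B$ be the $D$-regular bipartite graph that has two *halves* $v^+,v^-$ for each vertex $v$, and an edge $u^+v^-$ for each arc $uv$ of this subdigraph. We identify these edges with the corresponding arcs. For a set $S$ of halves, $S^+$ and $S^-$ are its two sides, and $\partial S$ is the number of edges leaving $S$. All edge counts in this section refer to $B$.

Given a partition $P_1,\dots,P_m$ of $V(B)$, let $p(x)$ be the index of the part containing $x$. The *type of an arc* $uv$ is $(p(u^+),p(v^-))$. The *type of a vertex* $v$ is $(p(v^-),p(v^+))$.

**Lemma 5.** *In polynomial time one can find:*

* *a partition $P_1,\dots,P_m$ of $V(B)$ with $m\le4k$;*
* *a set of pairs $(a,b)\in[m]^2$ with $a\ne b$, called rich types;*
* *integers $f_t\ge0$ for $t\in[m]^2$, which vanish unless $t$ is rich;*
* *a set $R_t$ of arcs of type $t$ for each rich $t$, such that all these arcs are pairwise vertex-disjoint in $G$.*

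*They have the following properties, where $\widehat R$ is the set of halves $u^+,v^-$ with $uv\in\bigcup_tR_t$.*

**(S1)** *$f_t+\lambda^5\le|R_t|\le f_t+O(\lambda^7)$ for every rich $t$.*

**(S2)** *$|P_a^+|-|P_a^-|=\sum_b(f_{ab}-f_{ba})$ for every $a$.*

**(S3)** *Suppose that $P\subseteq P_a$ has $|P^+|=|P^-|=N$ and $|P\,\triangle\,(P_a\setminus\widehat R)|\le\lambda^9$. Then $N\ge\nu^{-20}$, and $e(X,Y)\ge\nu|X||Y|$ for all $X\subseteq P^+$ and $Y\subseteq P^-$ with $|X|+|Y|=N$.*

*Proof.* **Step 1: clusters.** Start with the single piece $V(B)$. Split a piece whenever the sparsest cut algorithm finds a cut of sparsity at most $\lambda^{-3}$ in it. At the end, every cut of every piece has sparsity at least $\lambda^{-4}$. Each pair of halves is separated at most once, so at most $2\lambda^{-3}n^2\le2D^2/\lambda$ edges join different pieces.

Call a piece a *core* if it has at least $D/2$ elements. There are $M\le4n/D\le4k$ cores. A half outside the cores has at least $D/2$ edges to other pieces, so there are at most $8D/\lambda\le D/2$ such halves. Each of them therefore has at least $D/(8\lambda)$ neighbours in some core, and we assign it to such a core. The enlarged cores are the *clusters* $C_1,\dots,C_M$.

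Every half has at least $\delta D$ neighbours in the core of its cluster. For a half in the core, this follows from the sparsity bound for its singleton cut. Moreover, for every $S\subseteq V(B)$ and every $i$,
$$\min\{|C_i\cap S|,\ |C_i\setminus S|\}\le\lambda^{10}\,\partial S/D.\tag{1}$$
To see this, let $K$ be the core of $C_i$ and assume by symmetry that $\mu=|K\cap S|\le|K|/2$. Then $\partial S\ge\lambda^{-4}\mu D/4$. Counting the edges from $C_i\cap S$ to $K$ gives $\delta D|C_i\cap S|\le\partial S+\mu D\le\lambda^5\partial S$.

**Step 2: edges between clusters.** Join distinct $i,j\in[M]$ if $e(C_i,C_j)\ge hD$. Call the components of this graph *groups*, and number them $1,\dots,m$. An ordered pair $(i,j)$ with $i\ne j$ is *inner* if $i$ and $j$ lie in the same group, and *outer* otherwise.

A half is *attached* to $C_j$ if it has at least $\varepsilon D$ neighbours there. Consider an edge between different clusters. If one of its ends is attached to the cluster of the other end, choose one such end as its *owner*. Otherwise call the edge *thin*.

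For $x\in C_i$ and $j\ne i$, let $o(x,j)D$ be the number of edges to $C_j$ owned by $x$. Then $\sum_jo(x,j)\le1-\delta$. Let $w_{ij}D$ be the number of thin edges between $C_i^+$ and $C_j^-$. These edges form a graph of maximum degree less than $\varepsilon D$.

An outer pair is *major* if $w_{ij}\ge M^{-2}$, and *minor* otherwise. For each major pair, choose a set $E_{ij}$ of $\lceil\lambda^{13}w_{ij}\rceil$ of its thin edges, so that all chosen arcs are vertex-disjoint in $G$. This can be done greedily in increasing order of $w_{ij}$. Indeed, while we treat $(i,j)$, only $O(\lambda^{15}w_{ij})$ arcs have been chosen, and each excludes at most $4\varepsilon D$ of the $w_{ij}D$ candidates.

**Step 3: first rounding.** Introduce the following nonnegative variables, with the stated initial values.

* For $x\in C_i$ attached to $C_j$, where $j\ne i$, there is a *label-$j$ variable*. Its value is $o(x,j)$ if $(i,j)$ is outer, and $(1+\delta/2)o(x,j)$ if $(i,j)$ is inner.
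* Each edge of $E_{ij}$ has a *reservation variable*, shared by its two ends. Its value is $(w_{ij}+2\lambda^5)/|E_{ij}|=O(\lambda^{-6})$, which is at most $\delta/2$.
* Each half has a slack variable that makes the sum of its variables equal to $1$. This is nonnegative because $(1+\delta/2)(1-\delta)+\delta/2\le1$.

Consider the polytope of nonnegative assignments in which the variables of each half sum to $1$ and the following totals keep their initial values: label $j$ over $C_i^+$, label $j$ over $C_i^-$, and reservation over $E_{ij}$. There are at most $3M^2$ such totals. Compute an extreme point.

A *unit* is either the two ends of an edge of $\bigcup E_{ij}$, or a single half lying on no such edge. If a unit has a fractional variable, then some nonzero perturbation of its fractional variables preserves its own one or two equations. If more than $3M^2$ units had fractional variables, a nonzero combination of these perturbations would also preserve all the totals. This is impossible at an extreme point. So at most $6M^2$ halves have a fractional variable.

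Say that a half *has label $j$*, or that an edge is *reserved*, if the corresponding variable equals $1$. Each $E_{ij}$ contains at least $w_{ij}+2\lambda^5-3M^2$ reserved edges.

**Step 4: second rounding.** Place each half $x\in C_i$ fractionally in $[M]$, as follows. For each outer pair $(i,j)$, put the value of its label-$j$ variable at $j$. Put the rest of its unit mass at $i$. Define
$$\beta_{ij}=e(C_i^+,C_j^-)/D\ \text{ for inner pairs},\qquad \beta_{ij}=w_{ij}\ \text{ for outer pairs}.$$

The plus mass at $i$ exceeds the minus mass at $i$ by $\sum_j(\beta_{ij}-\beta_{ji})$. This depends only on the preserved totals, so it suffices to check it for the initial values. Regularity gives
$$|C_i^+|-|C_i^-|=\sum_j\big(e(C_i^+,C_j^-)-e(C_j^+,C_i^-)\big)/D.$$
For an outer pair $(i,j)$, an owned edge between $C_i^+$ and $C_j^-$ moves either plus mass $1/D$ from $i$ to $j$, or minus mass $1/D$ from $j$ to $i$. Either move cancels the contribution of that edge, as required.

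We therefore have a flow. Each plus half supplies one unit to $[m']$, where $m'=M$, and each minus half receives one unit from $[M]$, according to the placement. The arc $i\to j$ carries $\beta_{ij}$. The total on minor pairs is less than $1$, so we can round the flow so that it vanishes on them.

Now each half is placed at a single index. Let $C_i'$ be the set of halves placed at $i$, and let $\beta^*_{ij}$ be the rounded values. Then
$$|C_i'^+|-|C_i'^-|=\sum_j(\beta^*_{ij}-\beta^*_{ji}).\tag{2}$$
Every half in $C_i'$ is attached to $C_i$. The ends of reserved edges stay at their original indices, and so do the halves that have a label in their own group.

Let $P_a$ be the union of the sets $C_i'$ over group $a$. For each major pair $(i,j)$, select $\beta_{ij}^*+\lambda^5$ reserved edges of $E_{ij}$. Call $(a,b)$ rich if some major pair goes from group $a$ to group $b$. Let $f_{ab}$ be the sum of $\beta^*_{ij}$ over these major pairs, and let $R_{ab}$ consist of the edges selected for them. Then (S1) holds, and summing (2) over a group gives (S2).

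An outer pair spans fewer than $hD$ edges. Hence only $O(\lambda^2h)$ halves have moved or belong to $\widehat R$.

**Step 5: expansion.** Let $P$ be as in (S3). In this step, cluster indices range over group $a$. Put $A_i=P\cap C_i'$, and write $A_I$ and $C_I$ for unions over an index set $I$. We have
$$\sum_i|A_i\triangle C_i|=O(\lambda^2h),\qquad\text{and hence}\qquad\partial P=O(\lambda^2hD).\tag{3}$$
So every half in $P$ has at least $\varepsilon D/2$ neighbours in $P$. In particular, $N\ge\varepsilon D/2\ge\nu^{-20}$.

Let $|X|+|Y|=N$. If $|X|\le\varepsilon D/4$, then each half in $X$ has at least $\varepsilon D/4\ge\nu n$ neighbours in $Y$, and we are done. The case $|Y|\le\varepsilon D/4$ is symmetric. So assume that both sets are larger, and suppose for a contradiction that
$$e(X,Y)<\nu n^2\le\lambda^{-53}D^2.\tag{4}$$

The set $S=X\cup(P^-\setminus Y)$ has sides of equal size. By regularity, equally many edges leave $S$ from each side. Therefore $\partial S\le2(e(X,Y)+\partial P)=O(\lambda^2hD)$. By (1), each $C_i$ lies inside $S$ or outside $S$, up to $O(\lambda^{-18}D)$ exceptions.

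Let $I$ index the clusters that are mostly inside $S$, and let $J$ index the others. Both sets are nonempty, since otherwise $X$ or $Y$ would have size $O(\lambda^{-17}D)<\varepsilon D/4$. Put
$$\beta=\sum_{i\in I,\,j\in J}\beta_{ij},\qquad\beta'=\sum_{i\in I,\,j\in J}\beta_{ji},\qquad w=\sum_{i\in I,\,j\in J}w_{ij},\qquad\tau=\lambda^{-36}D.$$
Since the group is connected, $\beta+\beta'\ge h$.

Call a half *exceptional* if it lies in $X$ and is attached to a cluster of $J$, or if it lies in $Y$ and is attached to a cluster of $I$. For $i\in I$ and $j\in J$, both $C_i^+\setminus X$ and $C_j^-\setminus Y$ have size $O(\lambda^{-18}D)$. So an exceptional half meets at least $\varepsilon D/2$ edges between $X$ and $Y$. By (4), there are at most $\tau$ exceptional halves.

Let $Z=(A_I^+\setminus X)\cup(A_J^-\setminus Y)$. All halves in $X\cap A_J$ and in $Y\cap A_I$ are exceptional, so
$$N=|X|+|Y|\le|A_I^+|+|A_J^-|-|Z|+\tau.$$
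Removing $\widehat R$ cancels the outer terms of (2), up to an error of $\lambda^5$ for each major pair. Since $|A_J^-|=N-|A_I^-|$, we obtain
$$|Z|\le|A_I^+|-|A_I^-|+\tau\le\beta-\beta'+O(\tau).\tag{5}$$

Next consider the halves of $C_I^+$ that have a label in $J$, and the halves of $C_J^-$ that have a label in $I$. By Step 3 there are at least $(1+\delta/2)(\beta-w)-6M^2$ of them. They have not moved and are not in $\widehat R$. So each lies in $Z$, unless it is exceptional or is one of at most $\lambda^9$ halves missing from $P$. Thus
$$|Z|\ge(1+\delta/2)(\beta-w)-O(\tau).\tag{6}$$
Together, (5) and (6) give $w\ge\frac\delta2(\beta-w)+\beta'-O(\tau)$. Since $\tau=\delta h/\lambda$, it follows that
$$w\ge\delta(\beta+\beta')/5\ge\delta h/5.$$

There are $wD$ thin edges between $C_I^+$ and $C_J^-$. Each of them joins $X$ to $Y$ unless it meets $Z\cup\bigcup_i(C_i\setminus A_i)$. By (3) and (5), this set has size $O(\lambda^2(\beta+\beta'))=O(\lambda^7w)$. Each half meets at most $M\varepsilon D=O(\lambda^{-15}D)$ thin edges. Consequently
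$$e(X,Y)\ge wD/2\ge\lambda^{-35}D^2/10,$$
which contradicts (4). ∎

## 4. An exact relaxation

Fix the output of Lemma 5. Form a digraph $G^*$ from $G-\Phi$ by adding *nodes* $1,\dots,m$, the arcs $p(v^-)\to v$ and $v\to p(v^+)$ for each vertex $v\notin\Phi$, and a *virtual arc* $a\to b$ for each rich type $(a,b)$. Arcs of $G$ are called *real*, and the word "vertex" is reserved for vertices of $G$.

A *tour* is a closed walk in $G^*$ that visits each vertex at most once. It may repeat nodes and virtual arcs. Its *value* is the number of vertices it visits. Every cycle of $G-\Phi$ is a tour. By Euler's theorem, we may view a tour as a connected multidigraph in which in-degrees equal out-degrees and each vertex has in-degree at most one. Vertices of $\Phi$ count as unvisited.

Put $L=2m^3(m+1+|\Phi|)=O(k^4)$. For a rich type $t$, let $g_t$ be the number of times the tour uses the virtual arc $t$. A tour is *tidy* if the following hold.

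**(T1)** It uses at most $L$ real arcs.

**(T2)** For each visited node $a$, at most $L$ unvisited vertices have a half in $P_a$.

**(T3)** $|g_t-f_t|\le L$ for each rich type $t=(a,b)$ such that $a$ or $b$ is visited.

**Lemma 6.** *Some tour of maximum value is tidy.*

*Proof.* A real arc $uv$ of type $(a,a)$ can be replaced by $u\to a\to v$. A real arc $uv$ of rich type $(a,b)$ can be replaced by $u\to a\to b\to v$. So consider only tours without such real arcs. For each non-rich type $t$, let $g_t$ be the number of real arcs of type $t$ in the tour. Among these tours, choose $W$ with maximum value and, subject to that, with minimum $\sum_t|g_t-f_t|$.

Let $x_{ab}$ be the number of unvisited vertices of type $(a,b)$. Since $W$ enters and leaves node $a$ equally often, the visited vertices have $\sum_b(g_{ab}-g_{ba})$ more plus halves than minus halves in $P_a$. Subtracting this from (S2) gives
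$$\sum_b(x_{ab}+f_{ab}-g_{ab})=\sum_b(x_{ba}+f_{ba}-g_{ba}).$$
Hence the following weighted arcs on $[m]$ form a circulation:

* a *missing arc* $a\to b$, possibly a loop, of weight $x_{ab}$ when this is positive;
* a *deficit arc* $a\to b$ of weight $f_{ab}-g_{ab}$ when this is positive;
* a *surplus arc* $b\to a$ of weight $g_{ab}-f_{ab}$ when this is positive.

There are at most $2m^2$ arcs. So the circulation is a sum of at most $2m^2$ simple directed cycles with positive integer weights. Call one of these cycles *active* if it contains a visited node or a surplus arc.

We claim that every active cycle has weight at most $m+1+|\Phi|$. The active cycles then contribute total arc weight at most $L$. They account for all surplus arcs and all arcs at visited nodes, so (T1)–(T3) follow.

Suppose that an active cycle $Z$ has weight at least $m+2+|\Phi|$. Each non-rich type that gives a surplus arc of $Z$ occurs at least $m+1$ times in $W$. For each such type we choose two of its arcs, so that the subwalks from the first arc to the second occupy disjoint intervals of $W$. To do this, scan $W$ until one of the remaining types has occurred twice. Choose these two occurrences, drop that type, and restart the scan just after them. There are at most $m$ types, and each round consumes at most one occurrence of every other remaining type. So the procedure succeeds.

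Now modify the multidigraph $W$ once for each arc of $Z$.

1. For a missing arc $a\to b$, add $a\to v\to b$ for two unvisited vertices $v\notin\Phi$ of type $(a,b)$.
2. For a deficit arc, whose type is necessarily rich, add two copies of the virtual arc.
3. For a surplus arc arising from a rich type, delete two copies of the virtual arc. At least one copy remains.
4. For a surplus arc arising from a non-rich type $(a,b)$, let $uv$ and $u'v'$ be the chosen arcs, in that order. Replace them by $u\to a$, $u'\to a$, $b\to v$ and $b\to v'$.

Each operation changes the differences between in-degrees and out-degrees exactly as adding two copies of the corresponding arc of $Z$ would. So all these differences are zero at the end.

The two ends of each arc of $Z$ are connected in the new multidigraph. This is clear for operations 1–3. For operation 4, the chosen subwalk contains no other deleted real arc, so it gives a walk $b\to v\to\dots\to u'\to a$. Hence all nodes of $Z$ lie in one component $K$, and so do all added vertices.

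Both ends of each deleted real arc lie in $K$, and every other arc of $W$ retains a copy. So everything visited by $W$ lies in one component. This component is $K$, because either a real arc was deleted or $Z$ contains a visited node.

We have obtained a new tour, still without real arcs of rich type or of type $(a,a)$. If $Z$ has a missing arc, the value has increased. Otherwise the value is unchanged and $\sum_t|g_t-f_t|$ has decreased. Both cases contradict the choice of $W$. ∎

Call a visited vertex *single* if it meets no real arc of the tour. A single vertex $v$ is traversed as $p(v^-)\to v\to p(v^+)$. Regard the single vertices as edges of a multigraph on the nodes, and fix a spanning forest of this multigraph. Call the fewer than $m$ vertices in the forest *protected*. Then:

$(**)$ For every single vertex $v$, the nodes $p(v^-)$ and $p(v^+)$ are connected in the tour using only arcs at protected vertices.

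**Lemma 7.** *From a tidy tour of positive value one can construct, in polynomial time, a cycle of $G-\Phi$ with the same vertex set.*

*Proof.* We first remove the virtual arcs. Let $t=(a,b)$ be rich with $g_t>0$, so that $a$ and $b$ are visited. The arcs of $R_t$ are disjoint. By (T2), at most $2L$ of them have an unvisited end. By (T1), at most $2L$ have a visited end that is not single. At most $m\le L$ have a protected end. By (S1) and (T3),
$$|R_t|-5L\ge f_t+L\ge g_t.$$
So we can select $g_t$ arcs $uv\in R_t$ whose ends are single and unprotected.

For each selected arc $uv$, delete $u\to a$, $b\to v$ and one copy of $a\to b$, and add $uv$. Do this for all $t$. In-degrees still equal out-degrees. By $(**)$ and the walk $p(u^-)\to u\to v\to p(v^+)$, the elements $u,v,a,b$ remain connected. We obtain a tour with the same vertices and no virtual arcs.

We next remove the nodes. For a visited node $a$, let
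$$P=\{u^+: u\to a\text{ is used}\}\cup\{v^-: a\to v\text{ is used}\}.$$
Both sides of $P$ have size $N$, the number of visits to $a$.

A half of $P_a\setminus\widehat R$ that is not in $P$ belongs to an unvisited vertex or is an end of a real arc of the original tour. There are at most $4L$ of these. A half in $P\cap\widehat R$ is an end of an unselected arc of some $R_t$, where $t$ involves $a$. By (S1) and (T3), there are $O(m\lambda^7)=O(\lambda^8)$ of these. So (S3) applies to $P$.

Deleting the visits to $a$ splits the tour into $N$ subwalks. Their first vertices correspond bijectively to $P^-$, and their last vertices to $P^+$. Form a digraph on the subwalks, with an arc from one ending at $u$ to one starting at $v$ whenever $u^+v^-\in E(B)$. By (S3) and Lemma 4, we can find a Hamilton cycle in it.

This joins the subwalks into a tour that has the same vertices and avoids $a$. The sets $P$ at the other nodes are unchanged. Repeating the operation for each visited node gives the required cycle. ∎

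Lemmas 6 and 7 show that the length of a longest cycle of $G-\Phi$ equals the maximum value of a tidy tour.

## 5. The algorithm

*Proof of Theorem 1.* If $n$ is bounded or $k>\lambda$, then $n=O(k^{1200})$, and we use the $2^nn^{O(1)}$ algorithm. Otherwise we apply Lemma 5. By Lemmas 6 and 7, it suffices to find a tidy tour of maximum value. Such a tour visits a node, because $G-\Phi$ has minimum out-degree at least $D-|\Phi|>L$ and hence has a cycle longer than $L$.

The real arcs of such a tour form a *skeleton*, that is, a family of vertex-disjoint nontrivial paths in $G-\Phi$ with at most $L$ arcs in total. The *profile* of a skeleton consists of the following numbers, for $a,b\in[m]$:

* $q_{ab}$, the number of its paths $u\dots v$ with $p(u^-)=a$ and $p(v^+)=b$;
* $r_{ab}$, the number of its vertices of type $(a,b)$.

There are at most $(2L+1)^{2m^2}=2^{O(L)}$ profiles.

We find every attainable profile, together with a skeleton attaining it, by colour coding with $2L$ colours. For each colouring, build the paths one after another, one vertex at a time, never repeating a colour. A state records the colours used, the counts so far, the value $p(u^-)$ for the first vertex $u$ of the current path, and the last vertex of that path. There are $2^{O(L)}n$ states, so this takes time $2^{O(L)}n^{O(1)}$.

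Let $n_{ab}$ be the number of vertices of type $(a,b)$ outside $\Phi$. For each attainable profile, enumerate:

* a nonempty set $A\subseteq[m]$ of nodes;
* for $a,b\in A$, a number $s_{ab}\ge0$ of single vertices, with $0\le n_{ab}-r_{ab}-s_{ab}\le L$;
* for each rich $t\in A^2$, a number $g_t\ge0$ with $|g_t-f_t|\le L$.

Set all other $s_{ab}$ and $g_{ab}$ to zero. There are $2^{O(L)}$ choices, and they include the data of every tidy tour that visits a node.

A choice describes a tour precisely when the multidigraph on $[m]$ with $q_{ab}+s_{ab}+g_{ab}$ arcs from $a$ to $b$ has an Euler circuit. In that case any $s_{ab}$ vertices of type $(a,b)$ outside $\Phi$ and the skeleton can serve as the single vertices. The value is $\sum_{a,b}(r_{ab}+s_{ab})$, and tidiness also depends only on the enumerated data. We take the best tidy tour and apply Lemma 7. The total time is $2^{O(k^4)}n^{O(1)}$.

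For a longest path, add a vertex $z$ joined in both directions to every vertex of $G$. The new digraph has a $D$-regular spanning subdigraph: take $D$ edges $u^+v^-$ of a perfect matching of $B$, and replace each arc $uv$ by $uz$ and $zv$. A longest cycle avoiding $\Phi$ passes through $z$, and deleting $z$ leaves a longest path of $G-\Phi$. The parameter increases by at most one. ∎

*Proof of Corollary 2.* Part (a) is immediate. For (b), put $d=\lfloor D/3\rfloor$ and, if $d\ge1$, put $s=\lceil rn/d\rceil=O(k)$. If $d=0$ or $s>d$, then $n=O(k^2)$ and we use the exponential algorithm.

Otherwise add a set $\Phi$ of $s$ new vertices, each joined in both directions to all old vertices. By Theorem 1, it suffices to show that the new digraph has a $d$-regular spanning subdigraph. By the max-flow min-cut theorem, this holds if
$$e(X',Y')\ge d\,(|X'|+|Y'|-n-s)\tag{7}$$
for all vertex sets $X',Y'$. We may assume that the right side is positive. Put $X=X'\setminus\Phi$ and $Y=Y'\setminus\Phi$.

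If $|Y|<d$, then $|Y'|<2d$, so $X'$ misses fewer than $2d$ vertices. Hence $e(X',Y')\ge d|Y'|$, which gives (7). The case $|X|<d$ is symmetric.

Otherwise the arcs meeting $\Phi$ contribute at least $d(|X'\cap\Phi|+|Y'\cap\Phi|)$. Also
$$e(X,Y)\ge\max\{0,\ D(|X|+|Y|-n)-rn\}\ge d(|X|+|Y|-n-s).$$
Adding these two bounds gives (7). ∎

## 6. The kernel and hardness

*Proof of Theorem 3(a).* Let $k=\lceil n/D\rceil$ and $\Phi=\emptyset$. Hamiltonicity of cubic graphs is NP-complete [7]. So it suffices to produce an equivalent instance, of size $k^{O(1)}$, of a problem in NP.

If $n$ is bounded or $k>\lambda$, the input is already small enough. Otherwise, if $\log n\ge k^4$, Theorem 1 solves the instance in polynomial time. So assume that Section 4 applies and that $\log n<k^4$. Then $G$ is Hamiltonian if and only if there is a tidy tour of value $n$.

We maintain a set $E$ of arcs, initially $E(G)$, such that if $G$ is Hamiltonian then some tidy tour of value $n$ has all its real arcs in $E$. The *signature* of an arc is the ordered pair of the types of its ends.

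Consider such a tour and one of its real arcs $uv$. Let $Y$ consist of the protected vertices and the ends of the real arcs, so that $|Y|\le3L$. Suppose that $u'v'\in E\setminus\{uv\}$ has the same signature as $uv$, with $u'=u$ or $u'\notin Y$, and with $v'=v$ or $v'\notin Y$. Make the following changes:

* replace $uv$ by $u'v'$;
* if $u'\ne u$, replace $u'\to p(u^+)$ by $u\to p(u^+)$;
* if $v'\ne v$, replace $p(v^-)\to v'$ by $p(v^-)\to v$.

All degrees are unchanged. By $(**)$, $u$ is still connected to $u'$, and $v$ to $v'$. So the ends of each deleted arc remain connected. The result is a tidy tour of value $n$ that avoids the arc $uv$.

We may therefore delete $uv$ from $E$ whenever $E$ contains $3L+1$ other arcs of the same signature that all have tail $u$, or all have head $v$, or are pairwise disjoint. When no deletion is possible, the arcs of each signature have maximum degree $O(L)$ and matching number $O(L)$. Thus $|E|=O(m^4L^2)=O(k^{12})$.

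By the description in Section 5, the existence of the required tour is now an NP question about $E$, the types of the ends of its arcs, the rich types, and the numbers $n_{ab}$ and $f_t$. Since $\log n<k^4$, these data have $k^{O(1)}$ bits. ∎

*Proof of Theorem 3(b).* Let $H$ be a cubic graph on $N$ vertices, and let $D\ge5$ be odd. Form a gadget from $K_{D+2}$ by deleting the edges of a triangle and of a perfect matching on the other $D-1$ vertices. Replace each vertex of $H$ by a gadget, attaching its three edges to the three vertices of the deleted triangle. The resulting graph $G$ is $D$-regular and has $n=N(D+2)\le2ND$ vertices.

Three edges leave each gadget, so a Hamilton cycle of $G$ uses exactly two of them. It therefore gives a Hamilton cycle of $H$. Conversely, each gadget has minimum degree $D-1\ge(D+3)/2$. By Ore's theorem [18], any two of its vertices are the ends of a Hamilton path. So every Hamilton cycle of $H$ extends to one of $G$.

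Take $D$ to be the least admissible value with $D\ge(2N)^{1/\eta}$. Then $D\ge n^{1-\eta}$, and the reduction is polynomial. If instead we take the least admissible value with $\log D\ge(2N)^{1/C}$, then $D\ge n/(\log n)^C$ and $n=2^{O(N^{1/C})}$. ∎
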